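\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\epsilon}
\newcommand{\ul}{\underline}
\newcommand{\Tan}{\operatorname{Tan}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\GFuk}{\operatorname{Fuk}^{\#}}

\begin{document}

\title{Floer field theory for tangles without Cerf theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wehrheim and Woodward that
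tangles in a thickened surface induce functors between Fukaya
categories of moduli spaces of flat $SU(r)$-bundles.  A compactness
argument takes the place of Cerf theory, and one exact sequence takes
the place of the verification of the Cerf moves.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we simplify the construction, due to Wehrheim-Woodward
\cite{ww:tangles}, of functor-valued invariants of tangles.  Let $X$
be a closed oriented surface.  A finite set $x \subset X$ of signed,
labelled points determines a moduli space $M(x)$ of flat
$SU(r)$-bundles on $X - x$ with prescribed holonomies.  For a tangle
$K \subset [-1,1] \times X$ from $x_-$ to $x_+$, the boundary values of
flat bundles on the complement of $K$ form a subset
\[ L(K) \subset M(x_-)^- \times M(x_+) . \]
When this subset is a smooth, simply connected Lagrangian brane, the
quilt theory of Ma'u-Wehrheim-Woodward \cite{mww} turns it into an
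$A_\infty$ functor $\Phi(L(K))$ between generalized Fukaya categories.

For most tangles $L(K)$ is singular, so one has to cut $K$ into pieces
and show that the composite functor does not depend on the cuts.  The
pieces used in \cite{ww:tangles} are the {\em elementary} tangles, on
which the height is a Morse function with at most one critical point.
A decomposition of this kind cannot be continued along an isotopy.  The
ways in which it breaks down are classified by Cerf theory, and the
resulting moves are then checked case by case.

We use a larger class of pieces, for which nothing breaks down.  Unless
a tangle contains a horizontal circle, each sufficiently thin
horizontal slab of it consists of unknotted arcs lying over disjoint
disks of $X$, however degenerate the height function may be.  We call
such slabs {\em sparse}; the exact condition is Definition
\ref{def:sparse}.  It is open, and it is inherited by thinner slabs.
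So two decompositions have a common refinement, and a decomposition of
one tangle serves for all nearby tangles.  The only relation left to
check is the one for cutting a sparse slab in two.  In holonomy
coordinates this comes down to the exactness of
\[ 0 \to V \to V^{k+1} \to V^k \to 0 \]
for an arc cut at $k$ points, where the maps are the diagonal and the
consecutive differences.

To state the result, let $\Tan(X,r,d)$ be the category of admissible
markings and isotopy classes of labelled tangles (Definition
\ref{def:tan}), and let $\GFuk(M,w)$ be the generalized Fukaya category
of $M$ with disk invariant $w$ (Section \ref{sec:functors}).

\begin{theorem} \label{thm:main}
{\rm (Floer field theory for tangles, \cite[Theorem 1.1]{ww:tangles})}
Let $X$ be a closed oriented surface, let $r \ge 2$ and $d$ be coprime,
and let $w \in \Z$.  There are an integer-valued function $\delta$ on
admissible markings, determined by the disk invariants of cups, and a
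functor $F$ from $\Tan(X,r,d)$ to the category of small $A_\infty$
categories and homotopy classes of $A_\infty$ functors, such that
\[ F(x) = \GFuk(M(x), w + \delta(x)), \qquad F([K]) = [\Phi(L(K))] \]
for every admissible marking $x$ and every elementary tangle $K$.
\end{theorem}

No result of \cite{ww:tangles} is used.  Like that paper, we quote the
basic properties of the moduli spaces of surfaces (Theorem
\ref{thm:surfaces}) and the general theory of quilts (Theorems
\ref{thm:mww} and \ref{thm:strips}).  The simplification is in the
topology and in the geometry of the moduli spaces; we claim none in the
analysis of holomorphic quilts.

\begin{remark}
We describe the relation to earlier work.  The admissible labels and
the background classes are those of \cite{ww:tangles}.  So are the
treatment of non-zero disk invariants, which we write out in
Proposition \ref{prop:compose}, and the idea of obtaining $\delta$ by
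summing over cups.  The determinant argument in Lemma \ref{lem:irred},
which replaces an analysis of walls in the maximal torus, is the
familiar one for bundles of coprime rank and degree.  The proof of
isotropy by Stokes' theorem is also standard.

The approach to field theories through Cerf moves is developed by
Wehrheim \cite{we:phil} and Juh\'asz \cite{juhasz}, and is applied to
traceless character varieties by Horton \cite{horton}.  Rezazadegan
\cite{reza} extends the invariant of Seidel-Smith \cite{ss} to tangles
by checking a list of tangle relations.  Crossingless tangles are basic
pieces in the work of Khovanov \cite{khovanov}, and crossingless
matchings give Lagrangian products of spheres in \cite{ss}.  Traceless
character varieties of planar tangles are described by
Hedden-Herald-Hogancamp-Kirk \cite[Appendix B]{hhhk}.
Cazassus-Herald-Kirk \cite{chk} obtain Lagrangian immersions for
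arbitrary tangles, in rank two, by holonomy perturbations.
\end{remark}

The paper is organized as follows.  Section \ref{sec:slabs} reduces the
construction of a field theory to sparse slabs.  Section
\ref{sec:bundles} describes the Lagrangian correspondences of sparse
slabs and their compositions.  Section \ref{sec:functors} collects the
quilt theory, and Section \ref{sec:floer} constructs $\delta$ and
proves Theorem \ref{thm:main}.

\section{Field theories via sparse slabs} \label{sec:slabs}

In this section we show that a functor on the tangle category may be
specified by its values on sparse slabs.  We write $t$ and $\pi$ for
the projections of $\R \times X$ to $\R$ and to $X$.  To lighten the
notation we take $X$ connected, of genus $g$.  In general admissibility
is imposed on each component of $X$, the moduli spaces are products,
and the proof is the same.

\subsection{The tangle category}

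\begin{definition} \label{def:tan}
\begin{enumerate}
\item {\rm (Markings)} A {\em marking} is a finite set $x \subset X$
  whose points $y$ carry signs $\eps(y) = \pm 1$ and labels $j(y) \in
  \{1,\ldots,r-1\}$.  It is {\em admissible} if $\sum_{y \in x} \eps(y)
  j(y) \equiv d \bmod r$.
\item {\rm (Slabs)} A {\em slab} over $I = [a,b]$ is a compact oriented
  one-dimensional submanifold $S \subset I \times X$, with labelled
  components, that meets $\partial I \times X$ transversally in
  $\partial S$.  For $J \subset I$ put $S_J = S \cap (J \times X)$.  We
  use this notation only when $J$ is a regular value of $t|_S$ or a
  closed interval between two regular values.  In the first case $S_J$
  is a marking, with sign $+1$ where $S$ is oriented upwards, and in
  the second case it is a slab.  We require $S_a$ to be admissible;
  then so is every regular level.
\item {\rm (Tangles)} A {\em tangle} is a slab over $[-1,1]$ that is
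  vertical near the boundary.  The category $\Tan(X,r,d)$ has
  admissible markings as objects, and tangles up to isotopy fixed near
  the boundary as morphisms.  One composes tangles by stacking them and
  rescaling $t$.
\end{enumerate}
\end{definition}

A closed component of a tangle on which $t$ is constant is a {\em
horizontal circle}.  The next lemma is the only general position
statement that we need for isotopies.

\begin{lemma} \label{lem:circles} {\rm (Avoiding horizontal circles)}
Every tangle is isotopic to one without horizontal circles.  Two
isotopic tangles without horizontal circles are isotopic through such
tangles.
\end{lemma}

\begin{proof}
Let $\iota_s : K \to [-1,1] \times X$, $s \in [0,1]$, be an isotopy.
On a closed component of $K$ choose points $y_0,y_1,y_2$ and functions
$f_1,f_2$ such that $f_i$ equals one at $y_i$ and zero at the other two
points.  The smooth path
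\[ s \mapsto \bigl( t(\iota_s y_0) - t(\iota_s y_1), \
   t(\iota_s y_0) - t(\iota_s y_2) \bigr) \in \R^2 \]
misses arbitrarily small vectors $(v_1,v_2)$.  Add $v_1 f_1 + v_2 f_2$
to the $t$-coordinate of $\iota_s$ on this component.  The result is an
isotopy during which the component is never horizontal.  Do the same
for every closed component.  For a constant isotopy this proves the
first claim.  It also proves the second, since having no horizontal
circles is an open condition, so that at $s = 0,1$ we may scale the
perturbation back to zero.
\end{proof}

\subsection{Sparse slicings}

\begin{definition} \label{def:sparse}
\begin{enumerate}
\item {\rm (Sparse submanifolds)} A compact one-dimensional submanifold
  of $\R \times X$ is {\em sparse} if its components $A$ are arcs,
  their projections $\pi(A)$ lie in the interiors of pairwise disjoint
  closed disks $D_A \subset X$, and for each $A$ at least one of the
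  maps $t|_A$, $\pi|_A$ is an embedding.
\item {\rm (Slicings)} A {\em slicing} of a tangle $K$ is a sequence
  $-1 = b_0 < \ldots < b_m = 1$ of regular values of $t|_K$ such that
  every slab $K_{[b_{i-1},b_i]}$ is sparse.
\end{enumerate}
\end{definition}

Sparseness is preserved by $C^1$-small perturbations, with the same
disks.  It is also hereditary: if $U$ is sparse, then so is any slab of
the form $U \cap (J \times X)$.  Indeed, an arc of $U$ embedded by $t$
contains at most one component of the slab.  The components contained
in an arc $A$ embedded by $\pi$ project to disjoint embedded arcs, and
these have disjoint disk neighborhoods in $D_A$.

\begin{lemma} \label{lem:slicing} {\rm (Existence of slicings)}
A tangle $K$ without horizontal circles has a slicing.
\end{lemma}

\begin{proof}
We claim that every level set $N = K \cap t^{-1}(b)$, regular or not,
has a sparse neighborhood in $K$.  Let $N' \subset N$ be the closed
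subset where the tangent line of $K$ is vertical.  The points of $N'$
are regular points of $t|_K$, so they are isolated in $N$.  Hence $N'$
is finite and $N - N'$ is compact.

The map $\pi|_K$ is injective on $N$ and is an immersion at the points
of $N - N'$.  It therefore embeds a neighborhood $U$ of the compact set
$N - N'$ into $X - \pi(N')$.  No closed component of $K$ lies in $N$,
so we may take $U$ to be a finite union of disjoint closed arcs.
Choose disjoint disks around the arcs of $\pi(U)$ and the points of
$\pi(N')$, and add to $U$ a short arc around each point of $N'$.  This
proves the claim.

By compactness of $K$ and heredity, $b$ has a neighborhood over which
all slabs of $K$ are sparse.  Take a Lebesgue number for these
neighborhoods, and use Sard's theorem to choose regular values spaced
more closely than this number.
\end{proof}

\begin{theorem} \label{thm:extend}
{\rm (Field theories via sparse slabs)} Suppose we are given, in some
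category, an object $F(x)$ for each admissible marking, a morphism
$F(S) : F(S_a) \to F(S_b)$ for each sparse slab $S$ over $[a,b]$, and
morphisms $F(\psi) : F(x) \to F(\psi(x))$ for each
orientation-preserving diffeomorphism $\psi$ of $X$.  Assume the
following.
\begin{enumerate}
\item \label{ax:id} {\rm (Identities)} $F(\Id_X)$ and $F([a,b] \times
  x)$ are identities, and $F(S)$ is unchanged by increasing affine
  reparametrizations of $t$.
\item \label{ax:cut} {\rm (Cutting)} $F(S) = F(S_{[b,c]}) \circ
  F(S_{[a,b]})$ for every sparse slab $S$ over $[a,c]$ and regular
  value $b \in (a,c)$.
\item \label{ax:nat} {\rm (Naturality)} If $S^s$ is a smooth family of
  sparse slabs over $[a,b]$, and $\psi^s_a,\psi^s_b$ are isotopies of
  $X$ that start at the identity and carry the ends of $S^0$ to those
  of $S^s$, then $F(S^s) \circ F(\psi_a^s) = F(\psi_b^s) \circ F(S^0)$.
\end{enumerate}
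Then there is a unique functor on $\Tan(X,r,d)$ with the given values
on objects such that, for every slicing of a tangle $K$,
\begin{equation} \label{eq:product}
F([K]) = F(K_{[b_{m-1},b_m]}) \circ \ldots \circ F(K_{[b_0,b_1]}) .
\end{equation}
\end{theorem}

\begin{proof}
Let $K$ have no horizontal circles.  It has a slicing by Lemma
\ref{lem:slicing}, and the union of two slicings is a slicing by
heredity.  So by \eqref{ax:cut} the product \eqref{eq:product} depends
only on $K$.

Let $K^s$ be a smooth family of such tangles.  A slicing of $K^0$ is a
slicing of $K^s$ for all small $s$, and the slabs vary smoothly.
Extend the motion of each marking $K^s_{b_i}$ to an isotopy $\psi^s_i$
of $X$, with $\psi^s_0 = \psi^s_m = \Id_X$.  Applying \eqref{ax:nat} to
each slab in turn shows that $K^s$ and $K^0$ give the same product.
Thus the product is locally constant in families, and by Lemma
\ref{lem:circles} it is well-defined on all isotopy classes.  It
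preserves identities and composition by \eqref{ax:id}, since slicings
can be stacked.
\end{proof}

\section{Flat bundles on complements of slabs} \label{sec:bundles}

In this section we attach a Lagrangian brane to each sparse slab, and
show that cutting the slab expresses this brane as an embedded
composition.

\subsection{Moduli spaces for surfaces}

Let $G = SU(r)$, with Lie algebra $\g$.  The label $j$ stands for the
conjugacy class
\[ \cC_j = \{ e^{-\pi i j/r} (1 - 2 P_W) \mid W \subset \C^r, \ \dim W
   = j \} \subset G , \]
where $P_W$ is the orthogonal projection to $W$.  This is the class of
$\exp(2 \pi i \, \omega_j/2)$, where $\omega_j$ is the $j$-th non-zero
vertex of the Weyl alcove.  We regard $\cC_j$ as a complex manifold,
namely a Grassmannian.  For a marking $x$, let $M(x)$ be the space of
conjugacy classes of homomorphisms $\pi_1(X - x) \to G$ that send the
meridian $m_y$ of each $y \in x$, oriented according to $\eps(y)$, into
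$\cC_{j(y)}$.

To obtain coordinates, choose an embedded arc $\gamma \subset X$
through the points of $x$, a disk neighborhood $D$ of $\gamma$, a base
point on $\partial D$, and a standard system of generators
$\alpha_1,\ldots,\alpha_{2g}$ for the complement of $D$.  Join the
meridians to the base point from one side of $\gamma$.  This gives a
{\em standard presentation} of $\pi_1(X - x)$, in terms of which $M(x)
= \mu^{-1}(1)/G$ for
\begin{equation} \label{eq:mu}
\mu : G^{2g} \times \prod_{y \in x} \cC_{j(y)} \to G, \qquad
\mu(u,c) = \prod_{i=1}^g [u_{2i-1},u_{2i}] \prod_{y \in x}
c_y^{\eps(y)} .
\end{equation}
The last product is taken in the order along $\gamma$.

\begin{lemma} \label{lem:irred} {\rm (Smoothness)}
If $x$ is admissible, then $PU(r)$ acts freely on $\mu^{-1}(1)$ and $1$
is a regular value of $\mu$.  So $M(x)$ is a compact manifold, possibly
empty.
\end{lemma}

\begin{proof}
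Suppose that $(u,c) \in \mu^{-1}(1)$ preserves a subspace of $\C^r$ of
dimension $k$.  Restrict the equation $\mu(u,c) = 1$ to this subspace
and take the square of the determinant.  Since $c_y^2$ is the scalar
$e^{-2 \pi i j(y)/r}$, we get $e^{-2 \pi i k d/r} = 1$, and so $k = 0$
or $k = r$.  By Schur's lemma the stabilizer of $(u,c)$ is the center.
The image of $d\mu$ is the orthogonal complement of the Lie algebra of
the stabilizer \cite[Proposition 4.1]{amm}, hence is all of $\g$.
\end{proof}

\begin{theorem} \label{thm:surfaces}
{\rm (Known properties of the moduli spaces)} Let $x$ be admissible and
$M(x)$ non-empty.
\begin{enumerate}
\item \label{s:form} The tangent space of $M(x)$ at $[\varphi]$ is the
  image of $H^1_c(X - x; \g_\varphi)$ in $H^1(X - x; \g_\varphi)$, and
  $\omega(\xi,\xi') = \int_X \langle \xi \wedge \xi' \rangle$ is a
  symplectic form.
\item \label{s:mon} For the basic inner product on $\g$, one has
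  $c_1(M(x)) = 2r [\omega]$.
\item \label{s:pi} $M(x)$ is connected and simply connected.
\end{enumerate}
\end{theorem}

For \eqref{s:form} see \cite{bg,ghjw}.  Part \eqref{s:mon} is
\cite[Theorem 4.2]{mw}, which applies when each label is the orthogonal
projection of $\rho/r$ to a face of the alcove, $\rho$ being the
half-sum of the positive roots.  This holds for $\omega_j/2$ because
$\langle \rho/r, \omega_j \rangle = j(r-j)/2r = \frac12 \langle
\omega_j,\omega_j \rangle$.  In \eqref{s:pi}, connectedness is
\cite[Theorem 7.2]{amm}.  The form $\omega$ is K\"ahler \cite{ms,bg},
so $M(x)$ is Fano by \eqref{s:mon}, and hence simply connected
\cite{kob}.

\subsection{Moduli spaces for slabs}

For a slab $S$ over $I = [a,b]$, let $R(S)$ be the space of conjugacy
classes of homomorphisms $\pi_1((I \times X) - S) \to G$ that send the
oriented meridian of each component $A$ into $\cC_{j(A)}$.  Let $L(S)$
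be the image of the restriction map
\begin{equation} \label{eq:restrict}
R(S) \to M(S_a)^- \times M(S_b) .
\end{equation}
Write $\eps(A) \in \{0,\pm 1\}$ for the algebraic intersection number
of a component $A$ with a level.  An arc $A$ is a {\em through arc} if
$\eps(A) \neq 0$ and a {\em turning arc} otherwise.  A turning arc is a
{\em cup} if its ends are at the top, and a {\em cap} if they are at
the bottom.

The next lemma gives coordinates simultaneously for a sparse slab, its
thinner slabs, and its levels.  When $J$ is a point, the components of
$S_J$ are points and $R(S_J)$ means $M(S_J)$.

\begin{lemma} \label{lem:coords} {\rm (Holonomy coordinates)}
Let $S$ be a sparse slab over $I$.  For all $J \subset I$ there are
identifications $R(S_J) = \mu_J^{-1}(1)/G$, where
\[ \mu_J : P_J := G^{2g} \times \prod_{A \in \pi_0(S_J)} \cC_{j(A)} \to
   G, \qquad
   \mu_J(u,c) = \prod_{i=1}^g [u_{2i-1},u_{2i}] \prod_A c_A^{\eps(A)} ,
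\]
which for points $J$ come from standard presentations.  For $J' \subset
J$, restriction is induced by the map $P_J \to P_{J'}$ that keeps $u$
and sets $c_{A'} = c_A$ whenever $A' \subset A$.  This map intertwines
$\mu_J$ and $\mu_{J'}$.
\end{lemma}

\begin{proof}
Make each arc $A$ that is embedded by $t$ vertical, using a
level-preserving isotopy supported in $I \times D_A$.  Now $\pi(S)$ is
a disjoint union of points and embedded arcs.  Join them, in any order
and with any directions, into one embedded arc $\gamma$, and choose $D$
and the $\alpha_i$ as before.

Each $S_J$ lies in $J \times \gamma$, so it has a diagram without
crossings.  By the Wirtinger presentation, $\pi_1((J \times D) - S_J)$
is free on meridians $m_A$, one for each component, joined to the base
point from the chosen side of $\gamma$.  Inclusions send $m_{A'}$ to
$m_A$ for $A' \subset A$.  The components of $S_J$ lie over disjoint
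intervals of $\gamma$.  So the components $A' \subset A$ are
consecutive, and the $\eps(A')$ sum to $\eps(A)$.  In particular
$\partial D$ represents $\prod_A m_A^{\eps(A)}$, in the order along
$\gamma$.  Apply van Kampen's theorem along $J \times \partial D$.
\end{proof}

Let $z$ be the marking formed by the lower ends of the through arcs of
$S$.  It is admissible, because the ends of a turning arc have equal
labels and opposite signs.  The turning arcs do not occur in $\mu_I$,
which is just the map \eqref{eq:mu} for $z$.  So by Lemma
\ref{lem:irred}, $1$ is a regular value of $\mu_I$, the group $PU(r)$
acts freely on $\mu_I^{-1}(1)$, and there is a smooth fiber bundle
\begin{equation} \label{eq:bundle}
\prod_{A \text{ turning}} \cC_{j(A)} \longrightarrow R(S)
\longrightarrow M(z) .
\end{equation}
The same applies to every $S_J$.  Thus the complex
\begin{equation} \label{eq:complex}
T_J = \bigl( \g \longrightarrow TP_J \xrightarrow{\ d\mu_J\ } \g \bigr),
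\end{equation}
whose first map is the infinitesimal action, has cohomology only in the
middle, where it is $TR(S_J)$.

Recall that the composition of Lagrangian correspondences $L_{01}
\subset M_0^- \times M_1$ and $L_{12} \subset M_1^- \times M_2$ is {\em
embedded} if the fiber product $L_{01} \times_{M_1} L_{12}$ is
transverse and its projection to $M_0 \times M_2$ is an embedding.  The
image is written $L_{01} \circ L_{12}$.

\begin{proposition} \label{prop:lag}
{\rm (Correspondences for sparse slabs)} Let $S$ be a sparse slab over
$I = [a,c]$.  Then restriction embeds $R(S)$ as a Lagrangian $L(S)
\subset M(S_a)^- \times M(S_c)$, which is simply connected or empty.
For each regular value $b \in (a,c)$,
\begin{equation} \label{eq:cut}
L(S) = L(S_{[a,b]}) \circ L(S_{[b,c]}) ,
\end{equation}
and this composition is embedded.
\end{proposition}

\begin{proof}
Suppose that two points of $\mu_I^{-1}(1)$ are conjugate by $h \in
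PU(r)$ at the bottom and by $h'$ at the top.  The coordinates belonging
to $z$ are visible at both ends, so $h = h'$ by Lemma \ref{lem:irred}.
Every coordinate is visible at some end, so the two points are
conjugate.  The same argument with tangent vectors and elements of $\g$
shows that restriction is an immersion.  As $R(S)$ is compact, it is
embedded.  It is simply connected or empty by \eqref{eq:bundle} and
Theorem \ref{thm:surfaces}.

A tangent vector to $R(S)$ is a class in $H^1((I \times X) - S;
\g_\varphi)$ that vanishes on the meridians.  A punctured tubular
neighborhood of an arc retracts onto a meridian, so the class is
represented by a closed form that vanishes near $S$.  For two such
forms, the integrals of $\langle \xi \wedge \xi' \rangle$ over the two
ends agree by Stokes' theorem.  So $L(S)$ is isotropic.  It has half
the ambient dimension, since $\dim R(S_J) = (2g-2) \dim G + \sum_A \dim
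\cC_{j(A)}$ and each arc has two ends.

At a point of $\mu_I^{-1}(1)$, consider the sequence of complexes
\begin{equation} \label{eq:mv}
0 \to T_{[a,c]} \to T_{[a,b]} \oplus T_{[b,c]} \to T_b \to 0
\end{equation}
given by restriction and by the difference of the restrictions.  In
each degree it is a direct sum of sequences
\begin{equation} \label{eq:basic}
0 \to V \to V^{k+1} \to V^k \to 0 ,
\end{equation}
whose maps are the diagonal and, up to sign, the consecutive
differences.  The copies of $\g$ and $TG^{2g}$ contribute sequences
with $k = 1$.  An arc $A$ of $S$ that meets the level $b$ in $k \ge 0$
points contributes one with $V = T\cC_{j(A)}$.  So \eqref{eq:mv} is
exact, and hence so is its cohomology sequence
\begin{equation} \label{eq:tangent}
0 \to TR(S) \to TR(S_{[a,b]}) \oplus TR(S_{[b,c]}) \to TM(S_b) \to 0 .
\end{equation}
The map from $R(S)$ to the fiber product over $M(S_b)$ is onto: after
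conjugating one of two representations they agree on the level $b$, and
then they give the same value to all the pieces of each arc $A$.  By
\eqref{eq:tangent} the fiber product is therefore transverse, and this
map is a local diffeomorphism.  Its composition with the projection to
$M(S_a) \times M(S_c)$ is the embedding of the first paragraph, which
proves the last claim.
\end{proof}

\subsection{Brane structures}

We use the conventions of \cite{ww:orient}.  Each symplectic manifold
$M$ carries a background class $\mathfrak{b} \in H^2(M;\Z_2)$.  A {\em
brane} from $M_0$ to $M_1$ is a compact, simply connected, oriented
Lagrangian $L \subset M_0^- \times M_1$ with a relative spin structure
for the class $(\mathfrak{b}_0 + w_2(M_0), \mathfrak{b}_1)$.  Such a
structure exists if and only if this class restricts to $w_2(L)$, and
it is then unique up to isomorphism because $H^1(L;\Z_2) = 0$.  The
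orientation serves as a grading modulo two.  An embedded composition of
branes inherits an orientation and a relative spin structure of the
same kind \cite{ww:quiltfloer,ww:orient}.

For $y \in x$, the $(-1)$-eigenspaces of $\operatorname{Ad}
\varphi(m_y)$ on $\g$ form a vector bundle over $M(x)$, which in
coordinates is the bundle induced by $T\cC_{j(y)}$.  Let $e_y$ be its
second Stiefel-Whitney class.  We give $M(x)$ the background class
\[ \mathfrak{b}(x) = \sum_{\eps(y) = +1} e_y . \]
Orientation-preserving diffeomorphisms of $X$ induce symplectomorphisms
of the moduli spaces that preserve these classes.

\begin{proposition} \label{prop:brane}
{\rm (Brane structures for sparse slabs)} The non-empty correspondences
$L(S)$ of sparse slabs have brane structures that vary continuously
with $S$, make \eqref{eq:cut} an identity of branes, and make $L(I
\times x)$ the identity brane $\Delta_{M(x)}$.
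\end{proposition}

\begin{proof}
{\em Step 1: Relative spin structures.}  Let $\ad$ and $E_A$ be the
oriented bundles over $R(S_J)$ induced by $\g$ and $T\cC_{j(A)}$.  By
\eqref{eq:complex},
\[ TR(S_J) \oplus \ad^{\oplus 2} \cong \ad^{\oplus 2g} \oplus
   \bigoplus_A E_A, \qquad \text{so} \qquad
   w_2(R(S_J)) = \sum_A w_2(E_A) . \]
For a point $J$ this shows that $\mathfrak{b}(x) + w_2(M(x))$ is the
sum of the $e_y$ over the negative points.  The negative points at the
bottom of $S$ and the positive points at the top are exactly the
terminal points of the arcs, one for each arc.  So the background class
restricts to $w_2(L(S))$, as required.  Compatibility with
\eqref{eq:cut} follows from uniqueness.

\vskip .1in \noindent
{\em Step 2: Orientations in coordinates.}  Fix an orientation of $G$.
Together with the complex orientations of the $\cC_j$, it orients
\eqref{eq:complex} and so each $R(S_J)$.  We check that the result does
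not depend on the coordinates.

Two standard presentations for $x$ that list the signed labels in the
same order differ by a diffeomorphism of $X$.  It acts symplectically
on the connected manifold $M(x)$, and so preserves its orientations.
The order is changed by the moves $(c,c') \mapsto (c', (c')^{\mp 1} c
(c')^{\pm 1})$.  These preserve orientation, since the $\cC_j$ have
even dimension and $G$ is connected.  This settles the case of $M(x)$.
For a slab, the projection in \eqref{eq:bundle} is given by restriction
to the complement of the cylinders $I \times D_A$ around the turning
arcs.  The fiber coordinate $c_A$ is the holonomy of a meridian inside
$I \times D_A$, and is well-defined up to conjugation by holonomies of
that complement.  Shrinking the disks towards the arcs $\pi(A)$ changes
neither.  So the orientation of $R(S)$, which is that of $M(z)$ times
the complex orientation of the fiber, depends only on $S$.  It varies
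continuously, since the same disks serve for nearby slabs.

The sequences \eqref{eq:basic} contributed by the arcs are
complex-linear, and the remaining ones depend only on $r$ and $g$.
Hence \eqref{eq:tangent} respects orientations up to a sign depending
only on $r$ and $g$.  A vertical slab shows that this sign is $+1$.  In
other words, \eqref{eq:cut} holds for the fiber product orientation.

\vskip .1in \noindent
{\em Step 3: Normalization.}  The orientation that quilt theory puts on
a composition differs from the fiber product orientation by a sign
$\eta(M_0,M_1,M_2)$.  This sign depends only on the three dimensions,
and on whether the orientation of $M_1$ is the symplectic one.  Both
rules are associative for linear Lagrangian correspondences.  Comparing
them for a point followed by $M_0,M_1,M_2$ gives
\[ \eta(M_0,M_1,M_2) = \beta(M_0,M_1) \beta(M_1,M_2) \beta(M_0,M_2) , \]
where $\beta(M,M') = \eta(\mathrm{pt},M,M')$.  Multiply the orientation
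of each $L(S)$ by the value of $\beta$ on its ends.  Then
\eqref{eq:cut} is an identity of branes.  The orientation of $L(I
\times x) = \Delta_{M(x)}$ is now idempotent under composition, so it
is that of the identity brane.
\end{proof}

\section{Functors for monotone correspondences} \label{sec:functors}

In this section we state the results on quilts that we use, and adapt
them to non-zero disk invariants by the method of \cite[Section
4]{ww:tangles}.  All symplectic manifolds are compact and monotone with
a common constant.  Branes are then monotone, being simply connected.

The {\em disk invariant} $w(L) \in \Z$ of a brane is the signed number
of Maslov index two holomorphic disks through a generic point of $L$
\cite{oh}.  We also allow the empty brane, which may be assigned any
disk invariant; it is needed because moduli spaces of spheres can be
empty.  A {\em generalized brane} $\ul{L}$ is a composable sequence of
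branes, and $w(\ul{L})$ is the sum of their disk invariants.  The
objects of $\GFuk(M,w)$ are the generalized branes from a point to $M$
with disk invariant $w$, and the morphisms are quilted Floer cochains
\cite[Section 4.4]{mww}.  Two $A_\infty$ functors, which may differ on
objects, are called {\em homotopic}, written $\simeq$, if they are
isomorphic in the cohomology of the category of functors.

\begin{theorem} \label{thm:mww}
{\rm (Quilted functors, \cite[Theorems 1.1 and 1.2, Sections
5--7]{mww})} Allow only branes with disk invariant zero.  A brane $L$
from $M_0$ to $M_1$ defines an $A_\infty$ functor $\Phi(L)$ between the
generalized Fukaya categories, unique up to homotopy, which appends $L$
to each object.  One has $\Phi(\Delta) \simeq \Id$.  If the brane
$L_{02}$ is an embedded composition $L_{01} \circ L_{12}$ of branes,
then
\begin{equation} \label{eq:compose}
\Phi(L_{12}) \circ \Phi(L_{01}) \simeq \Phi(L_{02}) .
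\end{equation}
\end{theorem}

The signs in the relatively spin case are supplied by \cite[Section
6.5]{ww:orient}.  As in \cite{ww:tangles}, the identifications of
Fukaya categories made there are left implicit.  The next two facts
need no hypothesis on disk invariants.

\begin{theorem} \label{thm:strips} {\rm (Quilted strips)}
Let $\ul{L},\ul{L}'$ be generalized branes with the same source and
target, and let $\partial$ be the Floer operator on
$CF(\ul{L},\ul{L}')$.
\begin{enumerate}
\item \label{q:square} {\rm (\cite{oh}, \cite[Section 4.4]{mww})}
  $\partial^2 = (w(\ul{L}) - w(\ul{L}')) \Id$.
\item \label{q:shrink} {\rm (\cite{ww:isom,ww:quiltfloer,ww:orient})}
  Replace two consecutive branes of $\ul{L}$ by a brane that is their
  embedded composition.  If the strip between them is narrow enough,
  then for suitable perturbation data the natural bijection of
  generators intertwines the two Floer operators.
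\end{enumerate}
\end{theorem}

Part \eqref{q:shrink} is the bijection of index one strips proved in
\cite{ww:isom}.  As explained after Theorem 1.0.1 there, the assumption
of minimal Maslov number three in that theorem serves only to make
$\partial^2$ vanish.

\begin{proposition} \label{prop:compose}
{\rm (Arbitrary disk invariants)} If a non-empty brane $L_{02}$ is an
embedded composition $L_{01} \circ L_{12}$ of branes, then
\begin{equation} \label{eq:additive}
w(L_{02}) = w(L_{01}) + w(L_{12}) .
\end{equation}
In particular $w(\Delta) = 0$.  Theorem \ref{thm:mww} holds for all
branes, with functors
\[ \Phi(L) : \GFuk(M_0,w) \to \GFuk(M_1, w + w(L)) . \]
For empty $L_{02}$ it holds whenever the assigned disk invariants
satisfy \eqref{eq:additive}.
\end{proposition}

\begin{proof}
Theorem \ref{thm:strips} \eqref{q:shrink} identifies
$CF((L_{01},L_{12}),L_{02})$ with $CF(L_{02},L_{02})$, together with
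their Floer operators.  For a small Hamiltonian perturbation the second
group is non-zero, and its operator squares to zero.  So
\eqref{eq:additive} follows from Theorem \ref{thm:strips}
\eqref{q:square}.  The case $\Delta \circ \Delta = \Delta$ gives
$w(\Delta) = 0$.

The functors and homotopies of Theorem \ref{thm:mww} are obtained from
regular moduli spaces of quilts of dimension zero and one.  The
hypothesis on disk invariants serves only to discard bubbling in these
spaces, so we redo that step.  Our branes are oriented, monotone and
simply connected.  Hence quilts with given limits have indices of equal
parity, and their area is an increasing affine function of the index.
A sphere, disk or figure eight bubble carries away positive area
\cite{ww:isom}, and so lowers the index of what remains by at least
two.  Some component of the remainder then lies in a regular moduli
space of negative dimension, which is impossible, unless the remainder
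is a constant strip.  This exception arises only for strips of index
two from a generator to itself, taken modulo translation.  Those moduli
spaces are used only to compute $\partial^2$.

It therefore suffices that $\partial^2 = 0$ on all the groups
$CF(\ul{L},\ul{L}')$ that occur, that is, that $w(\ul{L}) =
w(\ul{L}')$.  For two objects of one of the Fukaya categories this
holds by definition.  The other groups compare a correspondence with
itself, the diagonal with the sequence of length zero, or
$(L_{01},L_{12})$ with $L_{02}$.  These are covered by the first
paragraph.

Finally let $L_{02}$ be empty.  For small perturbations, an object
ending in $L_{02}$ or in $(L_{01},L_{12})$ has no intersection points
with any object.  So both sides of \eqref{eq:compose} take values in
zero objects, and the zero transformation is an isomorphism between
them.
\end{proof}

\section{The Floer field theory} \label{sec:floer}

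In this section we compute the disk invariants of sparse slabs and
assemble the field theory.

\begin{proposition} \label{prop:delta}
{\rm (Disk invariants of sparse slabs)} There is an integer-valued
function $\delta$ on admissible markings, invariant under
diffeomorphisms of $X$, such that $w(L(S)) = \delta(S_b) - \delta(S_a)$
for every sparse slab $S$ over $[a,b]$ with $L(S)$ non-empty.
\end{proposition}

\begin{proof}
In this proof we record only the {\em type} of a marking, that is, the
number of its points with each sign and label.  Call a type {\em
balanced} if it has equally many positive and negative points of each
label.  A sparse slab runs from $z + p$ to $z + q$, where $z$ counts
the through arcs and the balanced types $p$ and $q$ count the ends of
the caps and of the cups.  The order and the directions in the proof of
Lemma \ref{lem:coords} were arbitrary.  So $z,p,q$ determine $L(S)$ up
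to symplectomorphisms of the ends induced by diffeomorphisms of $X$.
By \eqref{eq:bundle}, $L(S)$ is non-empty exactly when $M(z)$ is, and
then $M(z+p)$ and $M(z+q)$ are non-empty too.  In this case write
$w(z;p,q) = w(L(S))$.

By \eqref{eq:cut} and \eqref{eq:additive} these numbers add under
cutting.  Therefore
\begin{align}
w(z;0,q+q') &= w(z;0,q) + w(z+q;0,q'), \label{eq:w1} \\
w(z;p,q) &= w(z;p,0) + w(z;0,q), \label{eq:w2} \\
w(z;p,p) &= w(z+p;0,p) + w(z+p;p,0) = w(z+p;0,0) = 0 . \label{eq:w3}
\end{align}
For \eqref{eq:w1}, let the cut meet only the cups counted by $q$.  For
\eqref{eq:w2}, let it pass above the caps and below the cups.  For the
first equality in \eqref{eq:w3}, let it meet every cup and cap twice.
For the second, take the vertical slab on $z+p$, put a planar zigzag
into the strand at each positive point of $p$, and cut through the
middle of the zigzags.  The last equality is $w(\Delta) = 0$.

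Call two admissible types with non-empty moduli spaces equivalent if
they become equal after adding balanced types, and choose a type $x_0$
in each class.  For $x$ in the class of $x_0$, choose balanced $q,q_0$
with $x + q = x_0 + q_0$ and set
\[ \delta(x) = w(x_0;0,q_0) - w(x;0,q) . \]
Any two choices of $(q,q_0)$ have a common enlargement.  So
\eqref{eq:w1} shows that $\delta$ is well-defined, and also that
$w(z;0,q) = \delta(z+q) - \delta(z)$.  By \eqref{eq:w2} and
\eqref{eq:w3} we have $w(z;p,0) = -w(z;0,p)$, and hence $w(z;p,q) =
\delta(z+q) - \delta(z+p)$.  Put $\delta(x) = 0$ if $M(x)$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If the correspondence of a sparse slab $S$ over $[a,b]$ is empty,
assign to it the disk invariant $\delta(S_b) - \delta(S_a)$.  For a
diffeomorphism $\psi$, let $\Gamma_\psi$ be the graph of the
symplectomorphism $M(x) \to M(\psi(x))$, with the brane structure
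transported from the diagonal; its disk invariant is zero.  By
Propositions \ref{prop:brane}, \ref{prop:compose} and \ref{prop:delta}
we may set
\[ F(x) = \GFuk(M(x), w + \delta(x)), \quad F(S) = [\Phi(L(S))], \quad
   F(\psi) = [\Phi(\Gamma_\psi)] . \]

We verify the hypotheses of Theorem \ref{thm:extend}.  Hypothesis
\eqref{ax:id} holds because $\Phi(\Delta) \simeq \Id$.  Hypothesis
\eqref{ax:cut} follows from \eqref{eq:cut} and \eqref{eq:compose}.  In
\eqref{ax:nat}, the isotopies $\psi^s_a,\psi^s_b$ extend to an isotopy
of $[a,b] \times X$ that carries $S^0$ to $S^s$.  Hence
\[ \Gamma_{\psi^s_a} \circ L(S^s) = L(S^0) \circ \Gamma_{\psi^s_b} , \]
and the brane structures agree by continuity in $s$.  Composition with
a graph is always embedded, so \eqref{eq:compose} gives \eqref{ax:nat}.
We obtain a functor $F$ on $\Tan(X,r,d)$.

It remains to evaluate $F$ on an elementary tangle $K$.  In a slicing
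of $K$, all slabs except possibly one are braids.  The complement of a
braid is a product, so its correspondence is a graph, and stacking it
on a slab composes the correspondence of that slab with this graph.
The successive compositions are therefore embedded, and their result is
$L(K)$, which thereby receives its brane structure.  By
\eqref{eq:compose}, $F([K]) = [\Phi(L(K))]$.
\end{proof}

\end{document}
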